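\documentclass[11pt]{report}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{problem}[prop]{Problem}
\newtheorem{question}[prop]{Question}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\mbox{Q.E.D.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}
\title{Kac's decision problems for quivers via stretching and saturation:
roots, Schur roots and canonical decompositions in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

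\begin{abstract}
Kac's theory of quivers begins with two questions about a dimension vector. Is there an indecomposable representation of that dimension? How does a general representation of that dimension decompose? The bounds known to us for the algorithms of Kac, Schofield and Derksen--Weyman are exponential in the bitlength of the vector. We show that both questions can be answered in deterministic polynomial time, with the quiver part of the input and all numbers written in binary.

The proof has three parts.

First, we show that reduction by the Weyl group can be slow only along Dynkin and Euclidean subgraphs, and that these can be located and traversed quickly. This puts the recognition of roots in $P$.

Second, we stretch the multiplicities in a partial decomposition at widely different rates, and solve the stretched problem by linear algebra.

Third, we prove a saturation property: the stretched answer is the exact answer, unless a potential of polynomial bitlength is about to be halved. This gives the canonical decomposition in polynomial time. The strategy resembles that of Mulmuley's work on saturated integer programming.

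As applications, nonvanishing of the root and weight multiplicities of symmetric Kac--Moody algebras is in $P$, and so is the existence of a dense $GL_n(\C)$-orbit on a product of flag varieties, even when $n$ is given in binary.
\end{abstract}

\tableofcontents

\chapter{Introduction}

The article \cite{GCT6} proposes that the basic decision problems of representation theory should be solvable in time polynomial in the bitlength of a compact specification, although the representations involved are exponentially large. Its method is to stretch the input, to solve the stretched problem by linear means, and to return to the original problem through a saturation property. We study such problems in the representation theory of quivers, which is not treated there. Our results are unconditional.

\section{The decision problems}

Let $Q$ be a quiver with vertices $1,\ldots,m$ and $a_{ij}$ arrows from $i$ to $j$. Let $\alpha\in\N^m$ be a nonzero dimension vector. The input is $x=((a_{ij}),\alpha)$, with all integers in binary, and $\langle x\rangle$ denotes its bitlength. Thus a representation of dimension $\alpha$ is in general too large to be written down. All representations are over $\C$.

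\begin{problem} (Root problem) \label{proot}
Given $Q$ without loops and $\alpha$, decide if $Q$ has an indecomposable representation of dimension $\alpha$. Equivalently \cite{kac1}, decide if $\alpha$ has nonzero multiplicity as a root of the Kac--Moody algebra of the underlying graph.
\end{problem}

There is a dense open set of representations of dimension $\alpha$ whose indecomposable summands have the same list of dimension vectors \cite{kac1}. This list is the {\em canonical decomposition} of $\alpha$. If it has one member, $\alpha$ is a {\em Schur root}.

\begin{problem} (Decomposition problem) \label{pdec}
Given $Q$ and $\alpha$, find the distinct members of the canonical decomposition of $\alpha$ and their multiplicities. In particular, decide if $\alpha$ is a Schur root.
\end{problem}

\begin{question} \label{qmain}
Can these problems be solved in time polynomial in $\langle x\rangle$?
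\end{question}

\section{The known algorithms}

Let $|\alpha|=\sum_i\alpha_i$. The closest earlier results are the following.

\begin{enumerate}
\item Kac's description of the roots \cite{kac1} solves Problem~\ref{proot} by applying simple reflections that lower $|\alpha|$. This is the numbers game of \cite{mozes}. It can take a number of steps proportional to $|\alpha|$, as it does for $(N,N+1)$ on the Kronecker quiver.
\item Schofield \cite{sch} solved Problem~\ref{pdec} by a recursion over the vectors below $\alpha$, of which there are $\prod_i(\alpha_i+1)$.
\item Derksen and Weyman \cite{dw}, and Schofield \cite{sch2}, gave procedures that are much faster in practice. The procedure of \cite{dw} repeatedly replaces two terms of a partial decomposition by the canonical decomposition of their sum. It takes at most $|\alpha|$ such steps. We know of no bound for it that is polynomial in $\langle x\rangle$.
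\end{enumerate}

There are also polynomial time algorithms for the moment cones of quivers \cite{vw}, and algorithms for the semistability of a given representation \cite{ios}. They address other questions, and their running times depend polynomially on $|\alpha|$ rather than on $\log|\alpha|$. To our knowledge, Question~\ref{qmain} was open for both problems.

\section{Polynomial time algorithms}

\begin{theorem} \label{troot} (cf. Chapter~\ref{croot})
Problem~\ref{proot} belongs to $P$.
\end{theorem}

\begin{theorem} \label{tdec} (cf. Chapter~\ref{csat})
Problem~\ref{pdec} can be solved in deterministic polynomial time, for all quivers, with or without oriented cycles.
\end{theorem}

The number of vertices is not fixed in either theorem.

\section{Stretching and saturation}

Our algorithm for Theorem~\ref{tdec} uses the elementary step of \cite{dw}. When the two terms have comparable multiplicities, this step behaves like a step of Euclid's algorithm, and the product of the multiplicities drops by a constant factor. (A similar potential is used for normal curves and surfaces in \cite{aht}.) The difficulty is that the multiplicities may lie on many different scales. Each step then makes almost no progress. Moreover, a useful step may become available only after many such steps, and organizing these recursively gives a bound exponential in $m$.

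Here we stretch the multiplicities until their scales are infinitely far apart. The stretched problem reduces to triangular linear systems (Lemma~\ref{lformula}). The saturation property (Proposition~\ref{psat}) says that its solution is the true one, except when solving the true problem halves the potential. We therefore need to recurse only in the exceptional cases, and there are polynomially many of them. The strategy resembles that of \cite{GCT6}; none of its theorems or hypotheses is needed.

The proof of Theorem~\ref{troot} is simpler and independent. It also separates the largest scale, on which the problem turns out to be Dynkin or Euclidean.

\section{Organization of the paper}

Chapter~\ref{cprelim} lists the known results that we use. Chapters~\ref{croot} and \ref{csat} prove the two theorems. Chapter~\ref{capp} gives applications and a question that we leave open.

\section{Notation}

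The Euler form and its symmetrization are
\[
\eu{\alpha}{\beta}=\sum_i\alpha_i\beta_i-\sum_{i,j}a_{ij}\alpha_i\beta_j,
\qquad (\alpha,\beta)=\eu\alpha\beta+\eu\beta\alpha .
\]
The unit vectors are $e_i$, and inequalities between vectors are coordinatewise. If $(\xi,\xi)=2$, we put $s_\xi(v)=v-(v,\xi)\xi$. The dimension vector of a representation $X$ is $[X]$, and $\Ext$ means $\Ext^1$. A {\em brick} is a representation whose endomorphism ring is $\C$. The class $\add T$ consists of the finite direct sums of summands of $T$.

\chapter{Preliminaries in representation theory} \label{cprelim}

\section{Roots}

Suppose $Q$ has no loops. Its Weyl group $W$ is generated by the $s_{e_i}$. To {\em fire} a vertex $i$ with $(\alpha,e_i)>0$ means to replace $\alpha$ by $s_{e_i}\alpha$. The following facts are standard; cf. \cite{kac1} and Chapters 3--6 of \cite{kacbook}.

\begin{description}
\item[R1] The set of roots is $W$-invariant. Each root is positive or negative, and has connected support.
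\item[R2] A nonzero $\alpha\ge0$ with connected support and $(\alpha,e_i)\le0$ for all $i$ is an imaginary root. The orbit of a positive imaginary root contains exactly one such vector $\alpha^*$. Every vector of the orbit is $\ge\alpha^*$, and repeated firing leads to $\alpha^*$.
\item[R3] Repeated firing leads from a positive real root, through positive roots, to some $e_k$.
\item[R4] A nonzero $\alpha\ge0$ whose support is a Dynkin or Euclidean graph is a root iff $\eu\alpha\alpha\le1$.
\item[R5] Any other connected graph properly contains a Euclidean subgraph, not necessarily induced. The minimal positive null vector $\delta$ of a Euclidean graph has entries between $1$ and $6$.
\end{description}

\section{General representations}

Now suppose $Q$ has no oriented cycles. We have $\dim\Hom(X,Y)-\dim\Ext(X,Y)=\eu{[X]}{[Y]}$. The functor $\Ext$ is right exact in each variable: it takes a surjection in the second variable, or an injection in the first, to a surjection.

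Let $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ be the generic, and hence minimal, dimensions of $\Hom$ and $\Ext$ on $\Rep(Q,\alpha)\times\Rep(Q,\beta)$. We write $\alpha\perp\beta$ if both vanish. A vector is a Schur root iff it is the dimension vector of a brick. A Schur root $\gamma$ is {\em real} if $\eu\gamma\gamma=1$. Otherwise it is {\em imaginary}, and it is {\em isotropic} if $\eu\gamma\gamma=0$. We need three results.

\begin{description}
\item[G1] (Kac \cite{kac2}) A sum $\beta_1+\cdots+\beta_t$ is a canonical decomposition iff all $\beta_i$ are Schur roots and $\ext(\beta_i,\beta_j)=0$ for $i\ne j$. Moreover, $\ext(\gamma,\gamma)=0$ for a real or isotropic Schur root \cite{sch}.
\item[G2] (Schofield \cite{sch}, Theorem 4.1) If $\xi,\eta$ are Schur roots with $\ext(\xi,\eta)=0$, then $\hom(\eta,\xi)=0$ or $\ext(\eta,\xi)=0$.
\item[G3] (Happel--Ringel \cite{hr}) If $X,Y$ are indecomposable and $\Ext(Y,X)=0$, every nonzero map $X\to Y$ is injective or surjective. In particular, an indecomposable without self-extensions is a brick.
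\end{description}

\section{Sums of two orthogonal Schur roots}

The next result is the elementary step of Derksen and Weyman.

\begin{prop} \label{ptwo} \cite{dw}
Let $\xi\perp\eta$ be Schur roots with $a=-\eu\eta\xi>0$. Let $\zeta=p\xi+q\eta$, where $p,q\ge1$, and where the coefficient of a non-isotropic imaginary root is $1$. The canonical decomposition of $\zeta$ is as follows.

\noindent (a) If $\xi$ is real and $p\ge aq$, it has $q$ copies of $\eta+a\xi$ and $p-aq$ copies of $\xi$. If $\eta$ is real and $q\ge ap$, it has $p$ copies of $\xi+a\eta$ and $q-ap$ copies of $\eta$.

\noindent (b) If both roots are real and (a) does not apply, it is the image, under $(y,z)\mapsto y\xi+z\eta$, of the canonical decomposition of $(p,q)$ for the quiver with two vertices and $a$ parallel arrows.

\noindent (c) In all other cases $\zeta$ is a Schur root with $\eu\zeta\zeta<0$.
\end{prop}

In case (b) we have $a\ge2$, and the answer is classical. If $p^2+q^2<apq$, then $(p,q)$ is a Schur root. If equality holds, then $a=2$, and there are $p$ copies of $(1,1)$. Otherwise, let $b_0=0$, $b_1=1$ and $b_{t+1}=ab_t-b_{t-1}$. Up to exchanging the coordinates, the summands are among two consecutive real roots $(b_{t+1},b_t)$ and $(b_{t+2},b_{t+1})$, with $t\ge1$. These two are orthogonal in one order. We find $t$ by a division if $a=2$, and in $O(\log(p+q))$ steps if $a\ge3$. So Proposition~\ref{ptwo} can be applied in polynomial time.

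\chapter{The root problem} \label{croot}

In this chapter we prove Theorem~\ref{troot}.

\section{Dynkin and Euclidean subgraphs}

Suppose the graph is connected, with $n$ vertices, and all coordinates of $\alpha$ are positive. Let $J$ be a proper subset of the vertices that induces a Dynkin or Euclidean graph, and $W_J$ the corresponding subgroup of $W$.

\begin{lemma} \label{lparabolic}
The orbit $W_J\alpha$ contains a unique vector $\alpha^J$ with $(\alpha^J,e_i)\le0$ for all $i\in J$. It satisfies $\alpha^J\le\alpha$, and can be computed in polynomial time.
\end{lemma}

\proof
For $v\in W_J\alpha$, let $\nu(v)$ be the number of positive real roots $\gamma$ of $J$ with $(v,\gamma)>0$. Firing a vertex of $J$ lowers $\nu$ by one. So if $\nu$ is finite, firing leads to a vector $\alpha^J\le\alpha$ as required. It is unique because the fundamental chamber is a fundamental domain for $W_J$, and stabilizers of its points are generated by simple reflections. If $J$ is Dynkin, $\nu(\alpha)=O(n^2)$, and we are done.

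Let $J$ be Euclidean, with null vector $\delta$. Since $J$ has a neighbour outside it, $\ell=-(\alpha,\delta)$ is positive. Delete a vertex with $\delta_i=1$ to get a Dynkin graph $J_0$. The positive real roots of $J$ have the form $\gamma+k\delta$, with $\gamma$ a root of $J_0$ and $k\ge0$. Hence $\nu$ is finite.

For every $\beta$ in the root lattice of $J_0$, the group $W_J$ contains the translation
\[
t_\beta(v)=v+(v,\delta)\beta-\Big((v,\beta)+\tfrac12(\beta,\beta)(v,\delta)\Big)\delta .
\]
Indeed, $t_\beta=s_{\delta-\beta}s_\beta$ if $\beta$ is a root, and $t_\beta t_{\beta'}=t_{\beta+\beta'}$.

Solve $(\alpha,e_i)=\ell\,(b,e_i)$, $i\in J_0$, for a rational vector $b$ supported on $J_0$. Round $b$ to a nearest integral vector $\beta$. For $i\in J_0$ we get $|(t_\beta\alpha,e_i)|=\ell\,|(b-\beta,e_i)|\le3\ell$. The roots of $J_0$ have height $O(n)$. So $(t_\beta\alpha,\gamma+k\delta)>0$ forces $k=O(n)$, and $\nu(t_\beta\alpha)=O(n^3)$. That many firings take $t_\beta\alpha$ to $\alpha^J$. \qed

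\section{The algorithm}

Repeat the following round, at most $128m^5\lceil\log_2|\alpha|\rceil+2$ times, where $\alpha$ in this bound is the input. If no answer has been given by then, answer No.

\begin{enumerate}
\item If $\alpha$ has a negative coordinate or disconnected support, answer No. Otherwise delete the vertices outside the support. If the remaining graph is Dynkin or Euclidean, answer by R4. Put $\lambda_i=(\alpha,e_i)$. If all $\lambda_i\le0$, answer Yes.
\item Call $J$ a {\em candidate} if it is a single vertex, or a Dynkin or Euclidean connected component of $\{i:\lambda_i\ge\lambda_j\}$ for some $j$. Compute $\alpha^J$ for every candidate, and replace $\alpha$ by one with the least coordinate sum.
\end{enumerate}

Each round takes polynomial time. By R1, R2 and R4, an answer given in step 1 is correct. It remains to show that a root is recognized within the allotted number of rounds.

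So let $\alpha$ be a positive root. If it is imaginary, let $\alpha^*$ be as in R2. If it is real, let $\alpha^*=0$. In either case $\alpha^*$ does not change from round to round.

\begin{lemma} \label{lprogress}
Suppose a round reaches step 2 with $n$ vertices. Put $y=\alpha-\alpha^*$ and $Y=\max_i y_i$. Then some candidate $J$ has $|\alpha|-|\alpha^J|\ge\epsilon Y$, where $\epsilon=1/(128n^4)$.
\end{lemma}

\proof
We have $y\ge0$ and $Y>0$. If some $\lambda_i>\epsilon Y$, the candidate $\{i\}$ will do. So assume $\lambda_i\le\epsilon Y$ for all $i$. We use two inequalities:
\begin{equation} \label{etwo}
\lambda_i\le(y,e_i)\quad\mbox{for all } i,\qquad\qquad \sum_iy_i\lambda_i\ge0 .
\end{equation}
The first holds because $(\alpha^*,e_i)\le0$. In the real case, the sum in the second is $(\alpha,\alpha)=2$. In the imaginary case, $(\alpha,\alpha)=(\alpha^*,\alpha^*)$ gives $(y,\alpha)=-(y,\alpha^*)\ge0$.

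The second inequality gives $y_j\lambda_j\ge-n\epsilon Y^2$ for every $j$. Put $t=Y/(16n^2)$. It follows that
\begin{equation} \label{esmall}
\lambda_j<-t\quad\Longrightarrow\quad y_j\le Y/(8n).
\end{equation}
Let $v$ be a vertex with $y_v=Y$. By (\ref{esmall}), $\lambda_v\ge-t$. Let $J$ be the component of $v$ in $\{i:\lambda_i\ge-t\}$. By (\ref{etwo}), $(y,e_i)\ge-t$ on $J$.

{\em All of $J$ lies on the top scale.} Take a simple path $v=v_0,\ldots,v_l$ in $J$. Put $z_k=y_{v_k}$ and $z_{l+1}=0$. Then $2z_k-z_{k-1}-z_{k+1}\ge-t$ for $1\le k\le l$. Multiplying by $k$ and summing gives $(l+1)z_l-Y\ge-t\,l(l+1)/2$. Hence
\begin{equation} \label{elarge}
y_i\ge Y/(2n)\qquad\mbox{for all } i\in J.
\end{equation}

{\em The set $J$ is a candidate.} Otherwise, by R5, it properly contains a Euclidean subgraph $E$, with null vector $\delta$. As $J$ is connected, it has an edge that is not in $E$ but has an end in $E$. In $(y,\delta)$, the diagonal terms and the edges of $E$ together contribute zero. All other contributions are nonpositive. So the extra edge and (\ref{elarge}) give $(y,\delta)\le-Y/(2n)$. But $(y,\delta)\ge-6nt=-3Y/(8n)$, a contradiction.

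{\em The set $J$ makes progress.} Put $y'=\alpha^J-\alpha^*$. Suppose $y'_i\ge Y/(4n)$ for all $i\in J$. Fire repeatedly from $\alpha^J$, as in R2 or R3. We claim that no vertex in $J$, or adjacent to $J$, is ever fired.

Consider the first one that is. It is not in $J$, because until then the pairings with the $e_i$, $i\in J$, are unchanged and nonpositive. So it is some $j\notin J$ adjacent to some $i\in J$. Apply the first inequality of (\ref{etwo}) to the current root. Its pairing with $e_j$ is at most $2y_j-y'_i$, which is nonpositive by (\ref{esmall}). This proves the claim.

In the imaginary case the firing ends at $\alpha^*$, which contradicts $y'_v>0$. In the real case it ends at a unit vector, which must be $e_v$. This contradicts the nonpositivity of the pairing with $e_v$.

Hence $y'_i<Y/(4n)$ for some $i\in J$. By (\ref{elarge}), $|\alpha|-|\alpha^J|>Y/(4n)\ge\epsilon Y$. \qed

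\medskip
Since $Y\ge|y|/n$, each round that reaches step 2 multiplies the integer $|y|$ by at most $1-1/(128m^5)$. Step 2 is reached only when $|y|\ge1$. So a root is accepted within the allotted number of rounds. This proves Theorem~\ref{troot}.

\chapter{Saturation and the canonical decomposition} \label{csat}

In this chapter we prove Theorem~\ref{tdec}.

We may assume that $Q$ has no oriented cycles, by the following standard reduction. Replace each vertex $i$ by two vertices $i^-,i^+$ of dimension $\alpha_i$, joined by an arrow $i^-\to i^+$. Replace each arrow $i\to j$ by $i^-\to j^+$. In a general representation of the new quiver the added arrows are invertible. Representations with this property are closed under summands, and form a category equivalent to that of representations of $Q$. So the canonical decompositions correspond.

\section{States and runs}

The notions in this section, and Lemma~\ref{ladjacent}, are essentially those of \cite{dw}.

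\begin{defn}
A {\em state} is a sequence of {\em terms} $(\gamma_1,r_1),\ldots,(\gamma_s,r_s)$. The $\gamma_i$ are linearly independent Schur roots, with $\gamma_i\perp\gamma_j$ for $i<j$. The {\em multiplicities} $r_i$ are positive integers, with $r_i=1$ if $\eu{\gamma_i}{\gamma_i}<0$. The {\em total} of the state is $\sum_ir_i\gamma_i$.
\end{defn}

The terms $(e_i,\alpha_i)$ with $\alpha_i>0$ form a state with total $\alpha$, when they are ordered so that no arrow goes from an earlier vertex to a later one. This is the {\em initial state}.

For $i<j$ we have $(\gamma_i,\gamma_j)=\eu{\gamma_j}{\gamma_i}$. We call the pair {\em positive}, {\em null} or {\em negative} according to the sign of this number. By G2, $\hom(\gamma_j,\gamma_i)\neq0$ iff the pair is positive, and $\ext(\gamma_j,\gamma_i)\ne0$ iff it is negative. A state without negative pairs is {\em final}. By G1, a final state is the canonical decomposition of its total.

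There are two kinds of moves.

\begin{enumerate}
\item A {\em swap} exchanges an adjacent null pair.
\item A {\em collision} replaces an adjacent negative pair by the canonical decomposition of its sum, given by Proposition~\ref{ptwo}. If there are two new terms, they are put in orthogonal order.
\end{enumerate}

Both moves give a state with the same total. For a collision, note that a root which is orthogonal to $\xi$ and $\eta$ on one side is orthogonal on that side to $p\xi+q\eta$. Hence it is orthogonal to every summand of a general representation of that dimension. The new roots are nonnegative combinations of $\xi$ and $\eta$.

A {\em run} is a sequence of moves. A collision of type (a) in which the inequality is strict is a {\em pass}. In a pass, a real root $\xi$ is unchanged and loses multiplicity. The other root $\eta$ {\em passes through} $\xi$: it becomes $s_\xi\eta=\eta+a\xi$, keeps its multiplicity, and moves to the other side of $\xi$. The pair is then positive. Terms keep their identity under swaps and passes.

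\begin{lemma} \label{ladjacent}
Suppose $\gamma_i,\gamma_j$, with $i<j$, is the only negative pair among $\gamma_i,\ldots,\gamma_j$. Then it can be made adjacent by swaps within this segment.
\end{lemma}

\proof
Call an increasing sequence of indices a {\em chain} if its consecutive pairs are positive. We claim that there is no chain from $i$ to $j$.

Suppose there is, and take a shortest one. Choose general representations $X_k$ of the $\gamma_k$. Each link gives a nonzero map from the later representation to the earlier one, which is injective or surjective by G3. Two consecutive maps have zero composite, since otherwise the chain could be shortened. So the first of the two is not surjective, and the second is not injective. Hence the chain has at most two links. It has more than one, since the pair $i,j$ is negative. So it gives maps $X_j\to X_k\to X_i$, the first injective. Then $\Ext(X_j,X_i)$ is a quotient of $\Ext(X_k,X_i)=0$, a contradiction.

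Let $P$ be the set of indices strictly between $i$ and $j$ that are reached by a chain from $i$, and $P'$ the set of the other such indices. Rearrange the segment as $P',i,j,P$, keeping the order within $P$ and $P'$. No pair whose order is reversed is positive or negative. So the rearrangement is a product of swaps. \qed

\medskip
A negative pair at minimal distance satisfies the hypothesis of the lemma. So every state that is not final admits a collision after some swaps.

\section{The potential}

The {\em potential} of a state with $s$ terms is
\[
\Phi=2^s\prod_{\gamma_i\ \mathrm{real}}r_i .
\]
A swap preserves $\Phi$, and a pass lowers it. Every other collision divides $\Phi$ by at least $2$. This is clear if it leaves one term. If it leaves two, it is of type (b), and both new roots involve both $\xi$ and $\eta$. The new multiplicities then satisfy $p'+q'\le\min(p,q)$, so $4p'q'\le pq$.

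It follows that every state can be taken to a final state by a run. Two final states with the same total have the same terms. They differ by swaps, since a pair that is orthogonal in both orders is null. So {\em every} final state with the right total is reached by a run.

We {\em rank} the terms of a state as follows. The real terms come first, in order of decreasing multiplicity, and the imaginary terms come last. Ties are broken arbitrarily. A term {\em outranks} those that come after it in this ranking, which is unrelated to their positions in the state.

\begin{lemma} \label{lquiet}
Rank the terms at the start of a run. Suppose the run divides $\Phi$ by less than $2$. Then all its collisions are passes, and in each of them a term passes through one that outranks it.
\end{lemma}

\proof
The first assertion has just been proved. So no multiplicity increases. Suppose a term $j$ passes through a term $i$ that it outranks. Then both are real, and their starting multiplicities satisfy $r_j\ge r_i$. Let $\sigma r_j$ be the multiplicity of $j$ at that moment. After the pass, the multiplicity of $i$ is at most $r_i-\sigma r_j\le(1-\sigma)r_i$. So $\Phi$ has been multiplied by at most $\sigma(1-\sigma)\le1/4$, a contradiction. \qed

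\section{The stretched problem}

Fix a state, and denote its roots by $\gamma^1,\ldots,\gamma^s$ in the order of their ranks. Let $\gamma^1,\ldots,\gamma^h$ be the real ones. Imagine that the real multiplicities are stretched, each by a far larger factor than the next. Then every collision that involves a real term is a pass, and the multiplicities play no further role. This suggests:

\begin{defn}
A {\em stretched run} acts on the sequence of roots alone. Its moves are the swaps and the following passes. If $\xi,\eta$ is an adjacent negative pair, in either order, and $\xi$ is real and outranks $\eta$, then $\eta$ is replaced by $s_\xi\eta$ and moved to the other side of $\xi$.
\end{defn}

Each such move is a move of states for suitable multiplicities. So the roots remain an orthogonal sequence of Schur roots.

Let $L_k$ be the rational span of the real roots $\gamma^j$ with $j<k$. Throughout a stretched run, the root of rank $k$ stays in $\gamma^k+L_k$, and the real roots that outrank it form a basis of $L_k$. The Euler form is unitriangular in this basis. Hence there is a unique vector
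\[
u_k\in\gamma^k+L_k\qquad\mbox{with}\qquad\eu{L_k}{u_k}=0 .
\]
Consider the condition
\begin{equation} \label{etest}
\eu{u_k}{u_l}\ge0\qquad\mbox{for all distinct } k,l>h .
\end{equation}

\begin{lemma} \label{lexists}
If (\ref{etest}) holds, some stretched run ends in a sequence without negative pairs.
\end{lemma}

\proof
First, the roots occurring in a stretched run are determined by the order in which the terms stand. Indeed, suppose this is known for the ranks less than $k$. Two possibilities for the root of rank $k$ differ by $z'+z''$, where $z'$ and $z''$ are combinations of the real roots that outrank it and stand to its left and right, respectively. We have $\eu\xi{z'+z''}=0$ for each such $\xi$ on the left. Since $\eu\xi{z''}=0$, this gives $z'=0$. We also have $\eu{z''}\xi=0$ for each such $\xi$ on the right, which gives $z''=0$.

Each pass increases the sum of the roots. So a stretched run has fewer than $s!$ passes. By Lemma~\ref{ladjacent}, we can continue until there is no negative pair, or until two imaginary roots $\eta,\eta'$ form an adjacent negative pair.

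Suppose the latter happens, with ranks $k$ and $l$. Let $\xi_1,\ldots,\xi_t$ be the real roots to the right of the pair, in order. Put $v_0=\eta$ and $v_i=s_{\xi_i}v_{i-1}$. By induction on $i$:
\begin{itemize}
\item $\eu{v_i}{\xi_j}=0$ for $j>i$;
\item $\eu\xi{v_i}=0$ if $\xi$ is one of $\xi_1,\ldots,\xi_i$, or a real root to the left of the pair.
\end{itemize}
So $u_k=w\eta$, where $w=s_{\xi_t}\cdots s_{\xi_1}$. Similarly $u_l=w\eta'$. Hence $(u_k,u_l)=(\eta,\eta')<0$, contrary to (\ref{etest}). \qed

\medskip
The run in this lemma may be very long. We now compute its outcome without performing it.

Let $\tau_1,\ldots,\tau_d$ be real Schur roots with $\tau_i\perp\tau_j$ for $i<j$, and without negative pairs. For a vector $v$, let $G(v)=v+\sum_jc_j\tau_j$ be defined by the linear complementarity conditions
\begin{equation} \label{elcp}
c_j\ge0,\qquad\eu{G(v)}{\tau_j}\ge0,\qquad c_j\,\eu{G(v)}{\tau_j}=0 .
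\end{equation}
The system is triangular. Its unique solution is given, for $j=d,\ldots,1$, by
\[
c_j=\max\Big(0,\;-\eu v{\tau_j}-\sum_{i>j}c_i\eu{\tau_i}{\tau_j}\Big).
\]

The next lemma is a numerical form of the completion and exchange constructions of tilting theory \cite{bongartz,hu}; cf. also \cite{it}.

\begin{lemma} \label{lformula}
Let $\tau$ be a Schur root, different from the $\tau_j$, with $\ext(\tau,\tau_j)=\ext(\tau_j,\tau)=0$ for all $j$. Let $L$ be the span of the $\tau_j$, and $u\in\tau+L$ the vector with $\eu Lu=0$. Then
\begin{equation} \label{eformula}
\tau=G(u)\ \mbox{ if } u\ge0,\qquad\qquad\tau=G(-G(-u))\ \mbox{ otherwise}.
\end{equation}
If $\tau$ is imaginary, $u$ is the dimension vector of a quotient of a general representation of dimension $\tau$.
\end{lemma}

\proof
Let $T_j$ be the general representation of dimension $\tau_j$, and $T=\bigoplus_jT_j$. Then $\Ext(T,T)=0$. Say that a representation is {\em generated by $T$} if it is a quotient of a member of $\add T$. We first prove two statements about a brick $Z\notin\add T$ with $\Ext(T,Z)=\Ext(Z,T)=0$.

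\medskip
\noindent (i) {\em If $\Hom(T_j,Z)\ne0$, then $\eu{[Z]}{\tau_j}=0$.}

Otherwise there are nonzero maps in both directions between $T_j$ and $Z$, and neither is invertible. By G3, the larger of the two representations maps onto the smaller, which embeds in the larger. This gives a nonzero noninvertible endomorphism of a brick, which is impossible.

\medskip
\noindent (ii) {\em If $Z$ is not generated by $T$, it has a nonzero quotient $U$ with $[U]\in[Z]+L$, $\eu L{[U]}=0$ and $[Z]=G([U])$.}

Let $I$ be the sum of the images of all maps $T\to Z$, and put $U=Z/I$. Choose a surjection $T'\to I$ with $T'\in\add T$. Since $\Ext(U,T')\to\Ext(U,I)$ is onto, $Z$ is the pushout of an extension $0\to T'\to E\to U\to0$. This gives an exact sequence
\[
0\to T'\to I\oplus E\to Z\to0,
\]
which splits because $\Ext(Z,T')=0$. Now $Z$ is indecomposable and larger than $I$. So $I\in\add T$, by the Krull--Schmidt theorem.

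From $\Hom(T,I)=\Hom(T,Z)$ and $\Ext(T,I)=0$ we get $\Hom(T,U)=0$. Also $\Ext(T,U)=0$, as a quotient of $\Ext(T,Z)$. So $\eu L{[U]}=0$. Finally, $[Z]=[U]+\sum_jc_j\tau_j$, where $c_j$ is the multiplicity of $T_j$ in $I$. The conditions (\ref{elcp}) hold by (i) and $\Ext(Z,T)=0$. This proves (ii).

\medskip
Now let $X$ be a general representation of dimension $\tau$. If $X$ is not generated by $T$, then (ii) gives $u=[U]\ge0$ and $\tau=G(u)$.

Suppose $X$ is generated by $T$. Then $\Ext(X,T)=0$ implies $\Ext(X,X)=0$, so $\tau$ is real. This proves the last assertion of the lemma. Take a minimal right $\add T$-approximation of $X$. This is an exact sequence
\[
0\to B\to T'\to X\to0,\qquad T'\in\add T,
\]
such that $\Hom(T,T')\to\Hom(T,X)$ is onto, and no nonzero summand of $T'$ maps to zero. The long exact sequences give, in turn, $\Ext(T,B)=0$, $\Ext(B,T)=0$ and $\Ext(B,B)=0$. The sequence does not split, so $\Ext(X,B)\ne0$. Hence $B$ is not generated by $T$.

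We claim that $B$ is indecomposable. The map $B\to T'$ is a left $\add T$-approximation, since $\Ext(X,T)=0$. Suppose $B=B_1\oplus B_2$ nontrivially. Then this map is isomorphic to the direct sum of the minimal left approximations $B_i\to T'_i$ and a map $0\to T''$. Its cokernel $X$ is indecomposable. So one of the injections $B_i\to T'_i$ is an isomorphism. Then $T'_i$ maps to zero in $X$, contrary to minimality.

So $B$ is a brick, by G3, and (ii) applies to it. Since $[B]\in-\tau+L$, the quotient $U$ in (ii) has $[U]=-u$. Thus $u$ is not $\ge0$, and $[B]=G(-u)$.

Finally, $\tau=-[B]+\sum_jc_j\tau_j$, where $c_j$ is the multiplicity of $T_j$ in $T'$. If $c_j>0$, then $\Hom(T_j,X)\ne0$ by minimality. By (i), the conditions (\ref{elcp}) hold. So $\tau=G(-[B])$. \qed

\section{The saturation property}

The following procedure takes a state with total $\zeta$.

\subsubsection*{Procedure Stretch}
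\begin{enumerate}
\item Rank the terms and compute the $u_k$. Fail if (\ref{etest}) does not hold.
\item For $k=1,\ldots,s$, compute $\tau^k$ from $u_k$ by (\ref{eformula}). Here $G$ is formed from the $\tau^j$ with $j<k$ and $j\le h$. Fail as soon as some $\tau^k$ is not $\le\zeta$.
\item Solve $\zeta=\sum_kr'_k\tau^k$. Fail unless all $r'_k\ge1$.
\item Return the terms $(\tau^k,r'_k)$.
\end{enumerate}

In steps 2 and 4, the roots are ordered so that the Euler pairing of an earlier one with a later one is zero. This is a topological sort, and the proof below shows that it succeeds.

\begin{prop} (Saturation) \label{psat}
Procedure Stretch works in polynomial time.

\noindent (a) If it does not fail, it returns a final state with total $\zeta$.

\noindent (b) If it fails, every run from the given state to a final state divides $\Phi$ by at least $2$.
\end{prop}

\proof
Suppose some stretched run ends without negative pairs. Let $\bar\tau^k$ be its last root of rank $k$. We have $\bar\tau^k\in\gamma^k+L_k$, and the real $\bar\tau^j$ with $j<k$ span $L_k$. By Lemma~\ref{lformula} and induction on $k$, formula (\ref{eformula}) yields $\tau^k=\bar\tau^k$. In particular, the required orders exist.

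Moreover, (\ref{etest}) holds. For distinct $k,l>h$ we have $\ext(\bar\tau^k,\bar\tau^l)=0$. By the last assertion of Lemma~\ref{lformula}, it follows that $\ext(\bar\tau^k,u_l)=0$. Since $L_k=L_l$, we get $\eu{u_k}{u_l}=\eu{\bar\tau^k}{u_l}\ge0$.

(a): If step 1 is passed, a stretched run as above exists by Lemma~\ref{lexists}. So the $\tau^k$ are Schur roots with no extensions between them. The change of basis from the $\gamma^k$ to the $\tau^k$ is integral and unitriangular. Hence the $r'_k$ are integers, and the imaginary terms keep their multiplicities. If all $r'_k\ge1$, we have a final state.

(b): Suppose a run to a final state divides $\Phi$ by less than $2$. By Lemma~\ref{lquiet} it is a stretched run. So (\ref{etest}) holds, and the $\tau^k$ are the roots of that final state. They are $\le\zeta$, and the $r'_k$ are their multiplicities. Thus the procedure does not fail.

The procedure solves $O(s)$ linear or triangular complementarity systems. Their coefficients have polynomial bitlength, because only positive roots $\le\zeta$ are retained in step 2. \qed

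\section{The algorithm}

A {\em segment} is a sequence of consecutive terms of the current state. It is itself a state, and a run on it is a run on the whole state. The following recursive procedure makes a segment $J$ final. We apply it to the initial state.

\subsubsection*{Procedure Decompose($J$)}
\begin{enumerate}
\item Apply Stretch to $J$. If it does not fail, replace $J$ by its output and return.
\item While $J$ has a negative pair, perform a {\em round}, as follows. Rank the terms of $J$. Among those that belong to a negative pair, let $\xi$ be the one that outranks the others.
\begin{enumerate}
\item Call Decompose on the part of $J$ to the right of $\xi$. Then, while some term of $J$ to the right of $\xi$ forms a negative pair with $\xi$, take the nearest one, make the pair adjacent by Lemma~\ref{ladjacent}, and collide it.
\item Do the same to the left of $\xi$.
\end{enumerate}
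The round is {\em interrupted}, and ends at once, after any collision with $\xi$ that is not a pass through $\xi$.
\end{enumerate}

Lemma~\ref{ladjacent} is applicable in (a). Indeed, after the recursive call there is no negative pair to the right of $\xi$, and the subsequent swaps and passes only remove terms from that side. The same holds in (b). In particular, a round performs at most $2m$ collisions outside its recursive calls.

By Proposition~\ref{psat} (a), the replacement in step 1 is the outcome of a run. So any part of the execution may be regarded as a run, and $\Phi$ never increases.

Call a term {\em settled} if it belongs to no negative pair in $J$. New roots are nonnegative combinations of the roots that collide. So a settled term takes part in no collision, and stays settled until the call on $J$ returns.

\begin{lemma} \label{lround}
A round that is not interrupted settles $\xi$. An interrupted round divides $\Phi$ by at least $2$.
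\end{lemma}

\proof
After (a), no term to the right of $\xi$ forms a negative pair with it. In (b), these terms are not changed. The terms that join them do so by a swap with $\xi$ or a pass through $\xi$, and so form null or positive pairs with it. At the end of (b), no term on the left forms a negative pair with $\xi$. This proves the first assertion.

Suppose an interrupted round divides $\Phi$ by less than $2$. By Lemma~\ref{lquiet}, its last collision is a pass of $\xi$ through a term that outranks it. But all such terms were settled when the round began. This is a contradiction. \qed

\subsubsection*{Proof of Theorem~\ref{tdec}}

The number of terms never increases, and recursive calls are made on strictly shorter segments. So the recursion has at most $m$ levels with nonempty segments. By Lemma~\ref{lround} and induction on the length, every call terminates, and leaves its segment final. Hence the output is the canonical decomposition of $\alpha$.

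Put $\Lambda=m\log_2(2|\alpha|)$. Initially $\Phi\le2^\Lambda$, and always $\Phi\ge1$. Fix a level of the recursion. The calls at this level occupy disjoint intervals of time, and so do their rounds. Therefore:

\begin{enumerate}
\item At most $\Lambda$ of these calls reach step 2, since each such call divides $\Phi$ by at least $2$, by Proposition~\ref{psat} (b).
\item Each of them has at most $m$ uninterrupted rounds, since each such round settles a new term.
\item There are at most $\Lambda$ interrupted rounds in all, by Lemma~\ref{lround}.
\end{enumerate}

So the whole execution has at most $m(m+1)\Lambda$ rounds. Each round makes at most two calls, $2m$ collisions and $O(m^3)$ swaps. Each call applies Stretch once. All roots in a state are $\le\alpha$, and all multiplicities are at most $|\alpha|$. Hence each of these operations takes polynomial time. \qed

\chapter{Applications} \label{capp}

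All integers in the inputs below are in binary.

\section{Nonvanishing of multiplicities}

\begin{cor}
Given a symmetric generalized Cartan matrix, a dominant integral weight $\mu$ and an element $\beta\ge0$ of the root lattice, one can decide in polynomial time if $\mu-\beta$ has nonzero multiplicity in the irreducible module $V(\mu)$.
\end{cor}

\proof
We use the standard framing construction. Add a vertex $\infty$, joined to each $i$ by $\mu_i$ edges, where the $\mu_i$ are the coordinates of $\mu$ in the fundamental weights. In the enlarged Kac--Moody algebra, consider the sum of the root spaces of the form $-\beta'-e_\infty$, with $\beta'$ supported on the old vertices. It is an integrable highest weight module for the original algebra, generated by the Chevalley generator $f_\infty$. So it is $V(\mu)$; cf. Corollary 10.4 in \cite{kacbook}. Thus $\mu-\beta$ is a weight iff $\beta+e_\infty$ is a root. Apply Theorem~\ref{troot}. \qed

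\section{Dense orbits}

\begin{cor}
The least codimension of an orbit of $\prod_iGL_{\alpha_i}(\C)$ in $\Rep(Q,\alpha)$ can be computed in polynomial time. So can the least codimension of an orbit of $GL_n(\C)$ in a product of partial flag varieties of $\C^n$, given $n$ and the dimensions of the subspaces. In particular, the existence of a dense orbit is in $P$ in both cases.
\end{cor}

\proof
The orbit of $X$ has codimension $\dim\Ext(X,X)$. By G1, for general $X$ this equals $\sum_ir_i(1-\eu{\gamma_i}{\gamma_i})$, the sum being over the terms of the canonical decomposition. This proves the first assertion.

For the second, take the star-shaped quiver with $\C^n$ at the centre and one inward arm for each flag. The representations with injective maps form a dense open set. It is a principal bundle over the product of flag varieties, for the groups along the arms. So the codimensions of the orbits agree. \qed

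\medskip
The use of canonical decompositions for the second problem goes back to Popov \cite{popov}. The running time here is polynomial in $\log n$ and the number of subspaces.

\section{Can generic extensions be computed as well?}

Our method finds how a general representation decomposes, but not which subrepresentations it has. By \cite{sch}, the latter amounts to deciding whether $\ext(\alpha,\beta)=0$ for arbitrary $\alpha$ and $\beta$. We have not settled:

\begin{question}
Can $\ext(\alpha,\beta)$ be computed in time polynomial in the bitlengths of $Q$, $\alpha$ and $\beta$?
\end{question}

By \cite{dwsat}, this includes nonvanishing of Littlewood--Richardson coefficients when both the parts of the partitions and the numbers of their repetitions are given in binary. We also do not know whether the procedure of \cite{dw} alone, without Stretch, runs in polynomial time.

\end{document}
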